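# Exact Limits of Postselected Quantum Metrology with Arbitrary Mixed States

Claude

*Autonomous unpublished manuscript*

## Abstract

Postselection can concentrate the quantum Fisher information of many probes into a few detected ones. Lossless concentration is known for pure states and for the special class of quasi-pure mixed states. In this work, we solve the problem for all finite-dimensional states. For any number of parameters, we characterize all lossless filters and find the smallest success probability in closed form. It vanishes if and only if the state is quasi-pure. Below this probability, we give the optimal retained information as a semidefinite program. For one parameter, we then drop the assumption that the filter is tuned to the true value. Attaining the quantum Cramér–Rao bound with $N$ probes takes $\Theta(\log N)$ detections for a quasi-pure family and $\Omega(N)$ detections for any other analytic family of constant rank. As an application, more than 61% of the photons in Gaussian two-source imaging can be discarded without any loss, at every nonzero separation and brightness ratio.

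---

The precision of a quantum sensor is limited by the quantum Fisher information (QFI) of its probes [1]. In many experiments probes are plentiful but detections are not, for example because detectors saturate [2]. It then pays to filter the probes before detecting them. A filter cannot increase the QFI per prepared probe [3,4], but it can increase the QFI per detected probe [5,6].

For pure states, filtering can be lossless at arbitrarily small success probability [7], and all lossless filters are known [8,9]. Recent work on postselected uncertainty limits [10] and on storing the QFI in one qubit [11] also starts from pure states. Less is known for mixed states. Salvati et al. [9] optimized a family of filters for depolarized pure states. The closest result is due to Yang [12], who showed that a state can be postselected losslessly with arbitrarily small success probability if it is *quasi-pure*, meaning that its derivative has no component within its support. That theorem gives a sufficient condition, which imposes $r^2-1$ real constraints per parameter on a state of rank $r$. It also holds only in the limit where the filter is tuned to the unknown parameter.

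In this work, we remove both restrictions. Theorem 1 determines how far an arbitrary state can be compressed without loss, and it contains the theorem of Ref. [12] together with its converse. Theorem 2 gives the optimal performance when loss is unavoidable. Theorem 3 counts the detections in a complete adaptive experiment, including those spent on tuning the filter. To our knowledge, the resulting logarithmic law is new even for pure states.

## Results

**The retained information.** Let $\rho(\boldsymbol x)$ be a smooth family of finite-dimensional states, considered at an interior point of its parameter domain. The symmetric logarithmic derivatives (SLDs) and the QFI matrix are defined by

$$
\partial_i\rho=\tfrac12(L_i\rho+\rho L_i),\qquad I_{ij}=\mathrm{Re}\,\mathrm{Tr}[\rho L_iL_j].\tag{1}
$$

We assume $I\neq0$. Let $\Pi_r$ and $\Pi_k$ project onto the support $\mathcal H_r$ and the kernel of $\rho$. The QFI splits as

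$$
I=I^k+I^r,\qquad I^{k}_{ij}=\mathrm{Re}\,\mathrm{Tr}[\rho L_i\Pi_{k}L_j],\qquad I^{r}_{ij}=\mathrm{Re}\,\mathrm{Tr}[\rho L_i\Pi_{r}L_j].\tag{2}
$$

The first part comes from the motion of the support, and the second from changes within it. A state is quasi-pure if $\Pi_r\partial_i\rho\,\Pi_r=0$ for all $i$ [12]. By Eq. (1), this is equivalent to $\Pi_rL_i\Pi_r=0$, and hence to $I^r=0$. Our support agrees with the "global support" of Ref. [12] when the rank is constant.

A postselection is any quantum instrument with a set $\checkmark$ of accepted outcomes. Let $E$ be the sum of the accepted POVM elements, so that the success probability is $\mathrm{Tr}[\rho E]$. As in Refs. [8,12], the retained information is

$$
W=\sum_{\omega\in\checkmark}p_\omega\,I[\sigma_\omega]\le I,\tag{3}
$$

where $p_\omega>0$ and $\sigma_\omega$ are the probability and the state of outcome $\omega$. The bound in Eq. (3) is the postselection inequality [3,4]. The postselection is *lossless* if $W=I$. Among instruments with a given $E$, the single Kraus operator $\sqrt E$ is optimal (see "Methods"). We call it the filter $E$.

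**Lossless postselection of arbitrary mixed states.** We define the *signal subspace*

$$
\mathcal H_s=\sum_iL_i\mathcal H_r\tag{4}
$$

and denote its projector by $\Pi_s$. It does not depend on the choice of SLDs, since Eq. (1) fixes their action on $\mathcal H_r$. Our first result is the following (see Supplementary Note 1).

**Theorem 1.** *The filter $E$ is lossless if and only if*

*(i) $E\Pi_s=\Pi_s$, and*

*(ii) $L_iv=0$ for all $i$ and all $v\in\mathcal H_r\cap\ker E$.*

*The infimum of the success probability over all lossless postselections is*

$$
p_\star=\mathrm{Tr}[\rho\,\Pi_s].\tag{5}
$$

*For every $\lambda\in(0,1]$, the filter*

$$
E=\Pi_s+\lambda(\mathbb I-\Pi_s)\tag{6}
$$

*is lossless and succeeds with probability $p_\star+\lambda(1-p_\star)$.*

The filter of Ref. [12] leaves the state unchanged and rescales its derivative. The filter (6) generally changes the state, and this freedom is what allows it to go beyond quasi-pure states.

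**Observation 1.** (a) $p_\star=0$ if and only if $\rho$ is quasi-pure. (b) For one parameter, $I^k>0$ implies $p_\star<1$. (c) A full-rank state has $p_\star<1$ if and only if its SLDs have a common null vector.

Part (a) shows that no state outside the class of Ref. [12] admits unlimited lossless compression. Part (b) shows that some lossless compression is possible whenever the support moves.

**The optimal trade-off.** For $p\in(0,1]$, let $\mathcal W(p)$ be the supremum of $\sum_iW_{ii}$ over postselections with success probability at most $p$. Any positive semidefinite weight matrix can be absorbed by taking linear combinations of the derivatives. Write $\rho=VV^\dagger$ with $V:\mathbb C^r\to\mathcal H$ injective. For real numbers $c_i$ and Hermitian $r\times r$ matrices $h_i$, put

$$
X_i=L_iV-V(c_i+\mathrm ih_i).\tag{7}
$$

We obtain the following (see Supplementary Note 2).

**Theorem 2.** *With $(\cdot)_+$ denoting the positive part,*

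$$
\mathcal W(p)=\inf_{\mu\ge0,\;c_i,\;h_i}\Big\{\mu p+\mathrm{Tr}\Big(\sum_iX_iX_i^\dagger-\mu\rho\Big)_+\Big\}.\tag{8}
$$

By Schur complements, Eq. (8) is a semidefinite program. With $X=(X_1,X_2,\dots)$, one minimizes $\mu p+\mathrm{Tr}\,Q$ subject to

$$
\mu\ge0,\qquad Q\ge0,\qquad\begin{pmatrix}Q+\mu\rho&X\\X^\dagger&\mathbb I\end{pmatrix}\ge0 .
$$

For one parameter, the regime of strong filtering can be described explicitly. Let $R=V^+\partial_x\rho\,(V^+)^\dagger$, where $V^+$ is the pseudoinverse. Its eigenvalues are those of $\rho^{-1/2}\partial_x\rho\,\rho^{-1/2}$ on the support. Denote the extreme ones by $R_{\max}$ and $R_{\min}$, and set $\Gamma=(R_{\max}-R_{\min})^2/4$.

**Observation 2.** For one parameter,

$$
I^k+pI^r\le\mathcal W(p)\le\big(\sqrt{I^k}+\sqrt{p\Gamma}\big)^2.\tag{9}
$$

If $I^k=0$, then $\mathcal W(p)=p\Gamma$ for all $p\le2q_{\min}$, where $q_{\min}$ is the smallest positive eigenvalue of $\rho$.

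Thus $I^k$ is exactly the information that survives as $p\to0$. The QFI per detected probe is unbounded if $I^k>0$, and otherwise its maximum is $\Gamma$.

Both quantities have counterparts elsewhere. The kernel part of the metric is used as a monotone in the resource theory of asymmetry [13]. The spread $R_{\max}-R_{\min}$ is the line element of Hilbert's projective metric, whose monotonicity under probabilistic operations is known [14,15].

**The number of detections.** The filters above depend on the true parameter. We now consider one parameter that is known only to lie in a fixed interval $J$.

A *protocol* processes $N$ copies one at a time. On each copy it applies a finite-outcome POVM, chosen according to the earlier outcomes. One outcome means rejection, and every other outcome counts as a detection. The estimator may use the whole record, including the times of the rejections. This is more generous than Eq. (3), which ignores the outcome statistics.

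Let $D$ be the number of detections and $m=\sup_{x\in J}\mathbb E_xD$. Let $\mathrm{MSE}(x)$ be the mean squared error of the estimator.

**Theorem 3.** *Let $\rho(x)$ be real analytic and of constant rank near $x_0$, with $I(x_0)>0$. The following statements hold on every sufficiently short closed interval $J$ centered at $x_0$. Neither $J$ nor the constants depend on $N$.*

*(a) For every protocol, with $\bar p=\mathbb E_xD/N$, the Fisher information of the record satisfies*

$$
F_N(x)\le N\Big[\big(\sqrt{I^k}+\|R\|_\infty\sqrt{\bar p}\,\big)^2+\bar p\,I\Big].\tag{10}
$$

*(b) If $I^k(x_0)>0$, there is a protocol with $m=O(\log N)$ such that, uniformly on $J$,*

$$
N\,\mathrm{MSE}(x)\le\frac1{I^k(x)}+O\Big(\frac{\log\log N}{\log N}\Big).\tag{11}
$$

*(c) There are $c_1,c_2>0$ such that every protocol with $\sup_J\mathrm{MSE}\le\varepsilon^2$ has $m\ge c_1\log(1/\varepsilon)-c_2$.*

The proof is in Supplementary Notes 3–5. By parts (a) and (b), any $o(N)$ detections yield at most $I^k$ per probe asymptotically, and $O(\log N)$ detections already yield that much.

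We say that a sequence of protocols attains the quantum Cramér–Rao bound if $\limsup_N\sup_JNI(x)\,\mathrm{MSE}(x)\le1$.

**Corollary.** *Under the assumptions of Theorem 3, if $\rho(x)$ is quasi-pure throughout $J$, then $\Theta(\log N)$ detections are necessary and sufficient to attain the quantum Cramér–Rao bound. Otherwise, $\Omega(N)$ detections are necessary.*

## Applications

We give two examples, neither of which is quasi-pure. The first has a moving support and the second has full rank.

**Application 1: Lossless postselected imaging at any separation**

Two incoherent point sources with separation $x>0$ and known relative brightness $q\in(0,1)$ produce the state [16]

$$
\rho=q|\psi_+\rangle\langle\psi_+|+(1-q)|\psi_-\rangle\langle\psi_-|,\qquad|\psi_\pm\rangle=e^{\mp\mathrm i\hat Px/2}|\psi_0\rangle .
$$

We take a real point-spread function $\psi_0$, and set $\kappa=\langle\hat P^2\rangle<\infty$ and $g(x)=\langle\cos\hat Px\rangle$, with averages in $\psi_0$. At fixed $x$, both $\rho$ and $\partial_x\rho$ act on the span of $\psi_\pm$ and their derivatives $\psi_\pm'$, so the problem is finite-dimensional. The overlaps are

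$$
\langle\psi_+|\psi_-\rangle=g,\quad\langle\psi_\pm|\psi_\pm'\rangle=0,\quad\langle\psi_\pm|\psi_\mp'\rangle=\tfrac{g'}2,\quad\langle\psi_\pm'|\psi_\pm'\rangle=\tfrac\kappa4,\quad\langle\psi_+'|\psi_-'\rangle=\tfrac{g''}4 .
$$

For $V=(\sqrt q\,\psi_+,\sqrt{1-q}\,\psi_-)$, the matrix $V^\dagger V'$ is Hermitian. Equation (S1) then provides a Hermitian $L$ with $LV=2V'$, and this $L$ is an SLD. We recover the known value $I=\kappa$ and find $\mathcal H_s=\mathrm{span}\{\psi_+',\psi_-'\}$. Inverting the Gram matrices of $\{\psi_\pm'\}$ and $\{\psi_\pm\}$ gives

$$
p_\star=\frac{\kappa\,g'^2}{\kappa^2-g''^2},\qquad I^r=\frac{g'^2}{1-g^2}.\tag{12}
$$

Neither these values nor the filter (6) depend on $q$.

For a Gaussian of width $w$, we have $\kappa=1/(4w^2)$ and $g=e^{-\zeta/2}$ with $\zeta=\kappa x^2$. Hence

$$
p_\star=\frac{\zeta}{e^\zeta-(1-\zeta)^2},\qquad\frac{I^r}{I}=\frac{\zeta}{e^\zeta-1}.\tag{13}
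$$

The state is not quasi-pure at any $x>0$. Nevertheless, truncating the exponential series gives

$$
1/p_\star\ge3-\zeta/2+\zeta^2/6\ge21/8 .
$$

More than 61% of the photons can therefore be discarded without loss at every separation. At $x=4w$, the fraction exceeds 91%.

As $x\to0$, we find $p_\star\to1/3$. In the Rayleigh regime, where Ref. [12] gives an approximately lossless filter, exact losslessness still requires a third of the photons.

**Application 2: The optimal filter for depolarized probes**

Consider $\rho=(1-\epsilon)|\psi(x)\rangle\langle\psi(x)|+\epsilon\,\mathbb I/d$ with $0<\epsilon<1$. Its eigenvalues are $a=1-\epsilon+\epsilon/d$ and $b=\epsilon/d$. Let $|0\rangle=|\psi\rangle$, and let $|1\rangle$ be the normalized component of $|\partial_x\psi\rangle$ orthogonal to it. With $V=\sqrt\rho$,

$$
R=\sqrt\Gamma\,(|0\rangle\langle1|+|1\rangle\langle0|),\qquad I=\frac{4ab\,\Gamma}{a+b}.
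$$

For every real $u$, the matrix $X=\sqrt\Gamma\,V[(1+u)|0\rangle\langle1|+(1-u)|1\rangle\langle0|]$ has the form (7). Put $y_0=aE_{00}$ and $y_1=bE_{11}$. Equation (16) of "Methods" gives, for every filter,

$$
W\le\Gamma\min_u\big[y_0(1+u)^2+y_1(1-u)^2\big]=\frac{4\Gamma y_0y_1}{y_0+y_1}.\tag{14}
$$

A diagonal filter supported on these two levels attains the bound, since it produces the unnormalized state $\mathrm{diag}(y_0,y_1)$ with off-diagonal derivative $\sqrt{\Gamma y_0y_1}$. Maximizing over $y_0\le a$, $y_1\le b$ and $y_0+y_1\le p$ yields

$$
\frac{\mathcal W(p)}{I}=
\begin{cases}
(a+b)\,p/(4ab),&p\le2b,\\
(a+b)(p-b)/(ap),&2b\le p\le a+b,\\
1,&p\ge a+b=p_\star .
\end{cases}\tag{15}
$$

Salvati et al. [9] optimized the diagonal filters and proved them optimal for $d=2$. Equation (14) proves them optimal among all instruments in every dimension. The arXiv version of Ref. [9] reports an advantage for a nondiagonal filter at $d=3$. We have not reconstructed that example, but Eq. (14) excludes such an advantage for one parameter and the figure of merit (3).

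## Discussion

Two quantities govern the postselection of a mixed state. The weight $p_\star$ of the signal subspace sets the limit of lossless compression. The kernel part $I^k$ is the information that survives arbitrarily strong compression. Quasi-pure states are exactly those with $p_\star=0$, or equivalently $I^k=I$, and the number of detections needed for optimal estimation separates them exponentially from all other families.

Theorem 3 assumes one parameter, ideal detectors, and measurements on one copy at a time. We have not determined the optimal coefficient of $\log N$. It also remains open whether logarithmically many detections can attain the Holevo bound for multiparameter quasi-pure families.

## Methods

**Reduction to one Kraus operator.** Let $M_{\omega j}$ be the Kraus operators of the accepted outcomes, so that $E=\sum M_{\omega j}^\dagger M_{\omega j}$. Then $M_{\omega j}=C_{\omega j}\sqrt E$ with $C_{\omega j}=M_{\omega j}(\sqrt E)^+$. The operators $C_{\omega j}$ form a trace-preserving instrument on the range of $E$. The original instrument is therefore the filter $E$ followed by a second instrument. Applying Eq. (3) to the second one shows that $W\le W(E)$, where $W(E)$ is the information retained by the filter.

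**The retained information as a projection.** We use the real inner product $\langle A,B\rangle=\mathrm{Re}\,\mathrm{Tr}[A^\dagger B]$ and its norm $\|\cdot\|$. The operator norm is $\|\cdot\|_\infty$. For a filter with success probability $p>0$, set

$$
Y=\sqrt E\,V,\qquad Z_i=\sqrt E\,L_iV,\qquad\mathcal S=\{\Lambda Y:\Lambda=\Lambda^\dagger,\ \langle Y,\Lambda Y\rangle=0\}.
$$

Let $\mathcal P$ be the orthogonal projection onto the real vector space $\mathcal S$.

**Observation 3.** We have $W_{ij}(E)=\langle\mathcal PZ_i,\mathcal PZ_j\rangle$. Moreover,

$$
W_{ii}(E)\le\min_{c_i,h_i}\|\sqrt E\,X_i\|^2,\tag{16}
$$

with equality if $Y$ is injective.

*Proof.* The filtered state $\sigma$ satisfies $p\sigma=YY^\dagger$ and $\partial_i(p\sigma)=(Z_iY^\dagger+YZ_i^\dagger)/2$. Let $\Lambda_i$ be its SLDs. For Hermitian $\Lambda$ with $\mathrm{Tr}[\Lambda\sigma]=0$,

$$
\langle\Lambda Y,Z_i\rangle=\mathrm{Tr}[\Lambda\,\partial_i(p\sigma)]=p\,\mathrm{Tr}[\Lambda\,\partial_i\sigma]=\langle\Lambda Y,\Lambda_iY\rangle .
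$$

Since $\Lambda_iY\in\mathcal S$, we get $\mathcal PZ_i=\Lambda_iY$. This proves the first claim.

The orthogonal complement of $\mathcal S$ is spanned by $Y$ and the matrices $Z$ with $ZY^\dagger+YZ^\dagger=0$. It contains every $Y(c+\mathrm ih)$, which gives Eq. (16). If $Y$ is injective, any such $Z$ equals $Yk$ with $k=-Z^\dagger Y(Y^\dagger Y)^{-1}$. Then $Y(k+k^\dagger)Y^\dagger=0$, so $k$ is anti-Hermitian. The complement thus consists exactly of the matrices $Y(c+\mathrm ih)$, and equality holds. ∎

Equation (16) adapts the minimization over purifications of Refs. [17,18] to a filtered state. Its use here is that the expression being minimized is linear in $E$, so the SLD of the filtered state never has to be found.

**The adaptive protocol.** At a guess $y\in J$, define

$$
M(y)=\Pi_k+\sqrt\lambda\,\Pi_r,\qquad T(y)=\frac{\Pi_kL\Pi_r+\Pi_rL\Pi_k}{I^k},\tag{17}
$$

with all quantities evaluated at $y$. Here $M$ is the Kraus operator of Ref. [12]. If a copy passes, we measure $T(y)/\sqrt\lambda$ and call the result $\xi$. If it is rejected, we set $\xi=0$.

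We label the copies by $t=t_0,\dots,t_0+N-1$, where $t_0\ge4$ is a fixed integer chosen in Supplementary Note 4. Starting from any $y_{t_0}\in J$, we use

$$
\lambda_t=\max\Big\{\frac{t_0}t,\frac{\ln N}N\Big\},\qquad y_{t+1}=\Big[y_t+\frac{\xi_t}t\Big]_J,\tag{18}
$$

where $[\cdot]_J$ is the nearest point of $J$. The estimate is $y_{t_0+N}$.

The update is a Robbins–Monro recursion [19], and adaptive attainment of the Cramér–Rao bound is well established when every copy is detected [20]. The attenuation must be matched to the error of the guess, as noted in Ref. [7]. It plays the role of the offset in the displaced-null measurements of Girotti, Godley and Guţă [21], who attain the bound for pure states after measuring a preliminary subsample. We filter from the beginning, so that tuning also costs only logarithmically many detections.

---

# Supplementary Information

## Supplementary Note 1: Proofs of Theorem 1 and Observation 1

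We use an elementary fact. If $Y^\dagger Z$ is Hermitian and $\ker Y\subseteq\ker Z$, then

$$
\Lambda=ZY^++(Y^+)^\dagger Z^\dagger-(Y^+)^\dagger Z^\dagger YY^+\tag{S1}
$$

is Hermitian and satisfies $\Lambda Y=Z$. Indeed, $ZY^+Y=Z$, and the last two terms cancel after multiplication by $Y$. The same solvability criterion underlies the conditions of Lu, Yu and Oh [22] for a given channel to preserve the QFI. Here we use it to optimize over postselections.

### Proof of Theorem 1

By Observation 3,

$$
W_{ii}(E)=\|\mathcal PZ_i\|^2\le\|Z_i\|^2=I_{ii}-\|\sqrt{\mathbb I-E}\,L_iV\|^2 .
$$

Suppose that the filter is lossless. Then $(\mathbb I-E)L_iV=0$ for all $i$, which is (i). Hence $Z_i=L_iV$. Equality also requires $Z_i\in\mathcal S$, so $\ker(\sqrt EV)\subseteq\ker(L_iV)$. This is (ii).

Conversely, assume (i) and (ii). Then $Y\ne0$, since otherwise (ii) would give $I=0$. By (i), we have $Z_i=L_iV$ and

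$$
Y^\dagger Z_i=V^\dagger EL_iV=V^\dagger L_iV .
$$

This matrix is Hermitian, and its trace is $\mathrm{Tr}\,\partial_i\rho=0$. By (ii) and Eq. (S1), $Z_i\in\mathcal S$. Therefore $W_{ij}(E)=\langle L_iV,L_jV\rangle=I_{ij}$.

If a general instrument is lossless, then so is its filter, because $W\le W(E)\le I$. Condition (i) and $E\ge0$ imply $E\ge\Pi_s$, so its success probability is at least $p_\star$. The filter (6) satisfies (i) and has trivial kernel, so it is lossless. Letting $\lambda\to0$ proves Eq. (5). ∎

### Proof of Observation 1

(a) We have $p_\star=0$ if and only if $\mathcal H_s\perp\mathcal H_r$, which means $\Pi_rL_i\Pi_r=0$ for all $i$.

(b) If $p_\star=1$, then $\mathcal H_r\subseteq L\mathcal H_r$. Comparing dimensions gives $L\mathcal H_r=\mathcal H_r$, so $I^k=0$.

(c) For a full-rank state, $\mathcal H_s^\perp=\bigcap_i\ker L_i$, and every nonzero subspace has positive weight. ∎

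## Supplementary Note 2: Proofs of Theorem 2 and Observation 2

### Proof of Theorem 2

Define

$$
\widetilde W(E)=\min_{c_i,h_i}\mathrm{Tr}\Big[E\sum_iX_iX_i^\dagger\Big].
$$

By Eq. (16), $\mathcal W(p)$ is at most the supremum of $\widetilde W(E)$ over $0\le E\le\mathbb I$ with $\mathrm{Tr}[\rho E]\le p$.

For any such $E$ and $0<\eta<1$, the filter $E_\eta=(1-\eta)E+\eta p\,\mathbb I$ satisfies the same constraints and is positive definite. Equality holds in Eq. (16) for this filter, so

$$
\sum_iW_{ii}(E_\eta)=\widetilde W(E_\eta)\ge(1-\eta)\widetilde W(E).
$$

Thus $\mathcal W(p)$ equals that supremum. Enforcing the probability constraint with a multiplier gives

$$
\mathcal W(p)=\sup_{0\le E\le\mathbb I}\ \inf_{\mu\ge0,\,c_i,\,h_i}\Big\{\mu p+\mathrm{Tr}\Big[E\Big(\sum_iX_iX_i^\dagger-\mu\rho\Big)\Big]\Big\}.
$$

The expression in braces is continuous, affine in $E$, and convex in $(\mu,c_i,h_i)$. Both domains are convex, and the first is compact. Sion's minimax theorem [23] therefore allows us to exchange the supremum and the infimum. Since $\max_{0\le E\le\mathbb I}\mathrm{Tr}[EH]=\mathrm{Tr}H_+$ for Hermitian $H$, Eq. (8) follows. ∎

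### Proof of Observation 2

For $E=\Pi_k+p\Pi_r$,

$$
\|\sqrt EX\|^2=I^k+p\,\|\Pi_rLV-V(c+\mathrm ih)\|^2 .
$$

The two terms inside the last norm are orthogonal, because $V^\dagger LV$ is Hermitian and traceless. The minimum is therefore $I^k+pI^r$. Since $Y$ is injective, this proves the lower bound.

For the upper bound, write $\Pi_rLV=VB$ with $B=V^+LV$. Equation (1) gives $R=(B+B^\dagger)/2$. Choosing $\mathrm ih=(B-B^\dagger)/2$ in Eq. (7), we obtain

$$
X=\Pi_kLV+V(R-c),\qquad\|\sqrt EX\|\le\sqrt{I^k}+\sqrt{\mathrm{Tr}[\rho E]}\;\|R-c\|_\infty .\tag{S2}
$$

The choice $c=(R_{\max}+R_{\min})/2$ proves the upper bound.

Finally, let $I^k=0$. Then $\partial_x\rho=VRV^\dagger$ is nonzero and traceless, so $R_{\max}>0>R_{\min}$. Let $\Pi_2$ project onto the span of one eigenvector for each of these eigenvalues. The operator $M=\sqrt{p/2}\,\Pi_2V^+$ is a contraction when $p\le2q_{\min}$. It satisfies

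$$
M\rho M^\dagger=\tfrac p2\,\Pi_2,\qquad M\partial_x\rho\,M^\dagger=\tfrac p2\,\mathrm{diag}(R_{\max},R_{\min}).
$$

The success probability is $p$. The normalized state has SLD $\mathrm{diag}(\sqrt\Gamma,-\sqrt\Gamma)$, and hence QFI $\Gamma$. ∎

## Supplementary Note 3: Proofs of Theorem 3(a) and the Corollary

### Proof of Theorem 3(a)

Consider one measurement, with detection elements $E_\omega$ summing to $E$. Let $p=\mathrm{Tr}[\rho E]$, and let $f$ be its classical Fisher information, including the rejection outcome.

Take any $V$ and $X$ such that $\rho=VV^\dagger$ and $\partial_x\rho=(XV^\dagger+VX^\dagger)/2$. Here $V$ need not be injective. The Cauchy–Schwarz inequality gives

$$
(\partial_xp_\omega)^2\le p_\omega\|\sqrt{E_\omega}X\|^2,\qquad(\partial_xp)^2\le p\,\|\sqrt EX\|^2 .
$$

The detections thus contribute at most $\|\sqrt EX\|^2$ to $f$, and the rejection contributes at most $p/(1-p)$ times this amount. Hence $(1-p)f\le\|\sqrt EX\|^2$, which also holds trivially at $p=1$. Since $f\le I$ [1],

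$$
f\le\|\sqrt EX\|^2+pI .\tag{S3}
$$

Inserting Eq. (S2) with $c=0$ bounds $f$ by $(\sqrt{I^k}+\|R\|_\infty\sqrt p)^2+pI$, which is concave in $p$.

For a protocol, let $f_t$ and $p_t$ refer to the measurement chosen at step $t$. The chain rule for Fisher information gives $F_N=\mathbb E_x\sum_tf_t$. Also, $\mathbb E_xD=\mathbb E_x\sum_tp_t$. Jensen's inequality now proves Eq. (10). ∎

### Proof of the Corollary

In the quasi-pure case, $I^k=I$. Part (b) gives sufficiency, and part (c) with $\varepsilon^2=O(1/N)$ gives necessity.

Otherwise, by continuity, there is a subinterval $A\subseteq J$ with $\max_AI^k<\min_AI$. Choose a smooth prior $\pi$ on $A$ that vanishes at the endpoints and has finite Fisher information $F_\pi$. The van Trees inequality [24] states that

$$
\int\pi\,\mathrm{MSE}\ge\Big(\int\pi F_N+F_\pi\Big)^{-1}.
$$

Attaining the quantum Cramér–Rao bound therefore requires $\liminf_N\int\pi F_N/N\ge\min_AI$. On $A$, however, Eq. (10) gives $F_N/N\le\max_AI^k+C\sqrt{m/N}$ for a constant $C$. Hence $\liminf_Nm/N>0$. ∎

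## Supplementary Note 4: Proof of Theorem 3(b)

Since the rank is constant and $I^k(x_0)>0$, the operators $\Pi_r$ and $T$ are smooth on a fixed compact neighborhood of $x_0$. Below, $C$ denotes constants that depend only on the family in that neighborhood. They do not depend on $J$, $t_0$ or $N$.

*One step.* Let $x$ be the true value and $\delta=y-x$. The operator $T(y)$ is off-diagonal with respect to the support and kernel at $y$, so

$$
MTM=\sqrt\lambda\,T,\qquad MT^2M=\lambda\,\Pi_rT^2\Pi_r+\Pi_kT^2\Pi_k .
$$

At the point $y$, Eqs. (1) and (2) give

$$
\mathrm{Tr}[\rho T]=0,\qquad\mathrm{Tr}[T\partial_x\rho]=1,\qquad\mathrm{Tr}[\rho T^2]=1/I^k .
$$

Moreover, $\mathrm{Tr}[\rho(x)\Pi_k(y)]\le\|\Pi_k(y)\Pi_r(x)\|_\infty^2\le C\delta^2$. Taylor expansion therefore yields

$$
|\mathbb E\xi+\delta|\le C\delta^2,\qquad\mathbb E\xi^2\le\frac1{I^k(x)}+C|\delta|+\frac{C\delta^2}\lambda,\qquad\xi^2\le\frac C\lambda .\tag{S4}
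$$

The detection probability is at most $\lambda+C\delta^2$.

*Fourth moment.* Put $\delta_t=y_t-x$ and $z=\xi_t/t$. Since $x\in J$, we have $|\delta_{t+1}|\le|\delta_t+z|$. We use the inequality

$$
(\delta+z)^4\le\delta^4+4\delta^3z+(8\delta^2+3z^2)z^2 .
$$

Because $\lambda_t\ge t_0/t$, Eq. (S4) gives $z^2\le C/t$ and $\mathbb E[z^2|y_t]\le C/t^2+C\delta_t^2/(t_0t)$. Hence

$$
\mathbb E[\delta_{t+1}^4|y_t]\le\Big(1-\frac{4-C|J|-C/t_0}t\Big)\delta_t^4+\frac{C\delta_t^2}{t^2}+\frac C{t^3}.
$$

Choose $J$ short enough and $t_0$ large enough that $C|J|+C/t_0\le1/2$. Using $C\delta_t^2/t^2\le\delta_t^4/(2t)+C^2/(2t^3)$, we find that $u_t=\mathbb E\delta_t^4$ satisfies

$$
u_{t+1}\le(1-3/t)\,u_t+C/t^3 .
$$

Multiplication by $t(t-1)(t-2)$ gives

$$
t(t-1)(t-2)\,u_{t+1}\le(t-1)(t-2)(t-3)\,u_t+C .
$$

This telescopes to $u_t=O(t^{-2})$. By Hölder's inequality, $\mathbb E|\delta_t|^j=O(t^{-j/2})$ for $j=1,2,3$, uniformly in $x$ and $N$.

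*Second moment.* For $e_t=\mathbb E\delta_t^2$, Eq. (S4) now gives

$$
e_{t+1}\le\Big(1-\frac2t\Big)e_t+\frac1{t^2}\Big[\frac1{I^k(x)}+O(t^{-1/2})+O\Big(\frac1{t\lambda_t}\Big)\Big].
$$

We multiply by $t(t-1)$ and sum over the $N$ steps. The terms containing $e_t$ telescope, and

$$
\sum_t\frac1{t\lambda_t}\le\sum_t\min\Big\{1,\frac N{t\ln N}\Big\}=O\Big(\frac{N\log\log N}{\log N}\Big).
$$

Thus $N^2e_{t_0+N}\le N/I^k(x)+O(N\log\log N/\log N)$, which is Eq. (11).

*Detections.* Summing the detection probabilities gives

$$
\mathbb E_xD\le\sum_t\Big(\frac{t_0}t+\frac{\ln N}N+Ce_t\Big)=O(\log N).\qquad∎
$$

## Supplementary Note 5: Proof of Theorem 3(c)

We show that each halving of the uncertainty costs a constant expected number of detections. Write $\langle\phi\rangle_A$ for the mean of a function over an interval $A$. We first prove a standard inequality of Bernstein–Markov type.

**Lemma.** *Let $\mathcal F$ be a finite-dimensional space of real analytic functions on an open interval containing $x_0$. There is a constant $C$ such that, for all $\phi\in\mathcal F$ and all intervals $A$ in a sufficiently small neighborhood of $x_0$,*

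$$
\sup_A\phi^2+|A|^2\sup_A\phi'^2\le C\langle\phi^2\rangle_A .
$$

*Proof.* By analyticity, the subspaces of functions whose derivatives of orders $0,\dots,n$ vanish at $x_0$ have intersection $\{0\}$. Since $\mathcal F$ is finite-dimensional, one of them is already $\{0\}$. For that $n$, the quantity $\nu_y(\phi)=\max_{j\le n}|\phi^{(j)}(y)|$ is a norm on $\mathcal F$ at $y=x_0$. By continuity, these norms are uniformly equivalent for $y$ near $x_0$. In particular, $\sup|\phi^{(n+1)}|\le C\nu_y(\phi)$ on a small neighborhood.

Let $A=[y,y+\ell]$ with $\ell\le1$, and let $\chi$ be the Taylor polynomial of degree $n$ of $u\mapsto\phi(y+\ell u)$. The largest modulus $|\chi|$ of its coefficients is at least $\ell^n\nu_y(\phi)/n!$. On $[0,1]$, the remainder and its derivative are bounded by $C\ell^{n+1}\nu_y(\phi)\le C'\ell|\chi|$. The $C^1$ and $L^2$ norms of $\chi$ are both comparable to $|\chi|$. For small $\ell$, the same therefore holds for $\phi(y+\ell u)$, which proves the claim. ∎

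*Bounds for one measurement.* Since the rank is constant, $\sqrt{\rho(x)}$ is analytic. Let $\mathcal F$ be the real span of the real and imaginary parts of its entries. For any $E\ge0$, the real and imaginary parts of the entries of $\sqrt E\sqrt{\rho(x)}$ lie in $\mathcal F$.

Put $p_E(x)=\mathrm{Tr}[E\rho(x)]$. We sum the Lemma over those entries, and use Eq. (S3) with $V=\sqrt\rho$ and $X=2\partial_x\sqrt\rho$. This gives a constant $C_1\ge1$ such that

$$
\sup_Ap_E\le C_1\langle p_E\rangle_A,\qquad|A|^2\sup_Af\le C_1\langle p_E\rangle_A .\tag{S5}
$$

The first inequality holds for every $E\ge0$. The second holds for every measurement with total detection element $E$.

Set $\beta=1/(2C_1)\le1/2$. By the first inequality, $p_E\ge\langle p_E\rangle_A/2$ on a fraction at least $\beta$ of $A$. Set $\alpha=\beta^2/4$, and take $J$ short enough that Eq. (S5) applies and $|J|^2\max_JI\le\alpha$.

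*A time window for each scale.* Label the steps by $t=1,\dots,N$. For a dyadic subinterval $A$ of $J$, define

$$
H_t(A)=|A|^2\sum_{s\le t}\sup_Af_s .
$$

This quantity depends only on the measurements chosen, and hence only on the record before step $t$. Its increments are at most $\alpha$. Let $\tau(A)$ be the first $t\le N$ with $H_t(A)\ge\alpha$, and let $\tau(A)=\infty$ if there is none. Then $H_t(A)\le2\alpha$ for all $t\le\min\{\tau(A),N\}$.

Let $A'$ be the dyadic parent of $A$, so that $H_t(A)\le H_t(A')/4$. If $\tau(A)<\infty$, it follows that $\tau(A')\le\tau(A)$ and $H_{\tau(A')}(A)\le\alpha/2$. In this case we define

$$
E_A=\sum_{\tau(A')<t\le\tau(A)}E_t ,
$$

where $E_t$ is the total detection element at step $t$. During this window, $H_t(A)$ grows by at least $\alpha/2$. Equation (S5) gives $\langle p_{E_A}\rangle_A\ge\alpha\beta$. Hence $p_{E_A}(x)\ge\alpha\beta/2$ on a fraction at least $\beta$ of $A$. If $\tau(A)=\infty$, we set $E_A=0$.

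*The stopped record is nearly independent of $x\in A$.* Stop the record after step $\min\{\tau(A),N\}$. By the chain rule, its Fisher information $F$ is at most $2\alpha/|A|^2$ throughout $A$. By the Cauchy–Schwarz inequality, its distributions at any two points of $A$ differ in total variation by at most

$$
\tfrac12\int_A\sqrt F\,dx\le\sqrt{\alpha/2}\le\beta/2 .
$$

Let $\hat x$ be the estimate, and consider the event

$$
G_A=\{p_{E_A}(x)\ge\alpha\beta/2\}\ \cup\ \{\tau(A)=\infty,\ |\hat x-x|\ge|A|/4\}.
$$

This event is determined by $x$ and the stopped record, since the stopped record is the full record when $\tau(A)=\infty$. For each fixed stopped record, $G_A$ holds on a fraction at least $\beta$ of $A$.

Now let $x$ be uniform on $A$. If the stopped record were drawn independently of $x$, from its distribution at the midpoint, $G_A$ would have probability at least $\beta$. Under the true joint distribution, its probability is therefore at least $\beta/2$.

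*Summing over scales.* Let $x$ be uniform on $J$. For $j\ge1$, let $A_j$ be the dyadic interval of length $2^{-j}|J|$ that contains $x$. Averaging over the intervals of this length and applying Markov's inequality to $(\hat x-x)^2$ gives

$$
\Pr\big[p_{E_{A_j}}(x)\ge\alpha\beta/2\big]\ge\frac\beta2-\frac{16\cdot4^j\varepsilon^2}{|J|^2}.
$$

The right-hand side is at least $\beta/4$ whenever $2^j\le|J|\sqrt\beta/(8\varepsilon)$. The windows belonging to $A_1\supset A_2\supset\cdots$ are disjoint. Therefore

$$
m\ge\mathbb E\sum_tp_{E_t}(x)\ge\sum_j\mathbb E\,p_{E_{A_j}}(x)\ge\frac{\alpha\beta^2}8\Big\lfloor\log_2\frac{|J|\sqrt\beta}{8\varepsilon}\Big\rfloor .\qquad∎
$$
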